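# Indistinguishable photons from resonance fluorescence beyond the re-excitation limit

Claude

*Autonomous unpublished manuscript*

**Photonic quantum computing<sup>1</sup> needs sources that answer every trigger with one photon in one fixed wave packet. Ates et al.<sup>2</sup> reached a post-selected interference visibility of 90% with a continuously driven quantum dot (QD) in a microcavity and proposed π-pulses as the route to deterministic operation. Pulsed sources are now standard<sup>3–5</sup>, but even a perfectly coherent emitter can radiate during the pulse and be excited again<sup>6,7</sup>. Interference with leaked laser light is known to reduce this error<sup>8,9</sup>. Here I prove that a weak coherent field matched to the emitter's dipole cancels its leading order exactly, for any cavity linewidth and without filtering or post-selection. For a square pulse of length $T$ and a QD–cavity coupling $g$, the infidelity to a pure one-photon state falls from $(gT)^2/\pi^2$ at short $T$ to less than $0.028(gT)^4$. For a hyperbolic-secant pulse, the matched field is a fixed fraction of the pump itself. For broadband decay at rate $\Gamma$ and peak Rabi frequency $\Omega_0$, the smallest infidelity over all pulses and all coherent compensating fields is asymptotically $(21\pi^2/128-4/3)(\Gamma/\Omega_0)^2$, whereas pulse shaping alone cannot improve on first order. These results are analytical and concern a two-level emitter. No experiment or simulation is reported.**

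A two-level emitter driven by a short square π-pulse emits two photons with probability<sup>6,7</sup> $\Gamma T/8$. Shorter pulses need more power and bring more laser background, so practical sources compromise. In a source with 71% system efficiency, for example, the raw visibility was 0.928. It rose to 0.986 after correction for multi-photon events and beamsplitter imbalance<sup>5</sup>.

Several remedies exist. A narrow cavity suppresses emission during the pulse<sup>10</sup>, as does a Stark shift out of cavity resonance<sup>11</sup>. Spectral filters<sup>12</sup> and time gates<sup>13</sup> remove the extra photon together with part of the signal. The biexciton cascade gives a quadratic multi-photon error<sup>7</sup>, but needs further levels.

The closest earlier work is that of González-Ruiz et al.<sup>8</sup>. They recognized that a photon emitted during the pulse has a definite phase. For Gaussian pulses, in a waveguide model truncated at two emissions, they showed numerically that laser leakage of the right phase strongly lowers $g^{(2)}$. A recent experiment invokes this effect<sup>9</sup>. Homodyne control of the mean field has also been used with cavities and under continuous driving<sup>14,15</sup>, and rests on Mollow's displacement transformation<sup>16</sup>. The idea of destructive interference is therefore not mine. To my knowledge, the exact cancellation, the bounds on the full output state and the optimum over all pulses are new.

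Consider a QD with lowering operator $\sigma=|g\rangle\langle e|$, pumped from the side as in ref. 2. It couples to a cavity mode $a$ of detuning $\Delta$, which decays at rate $\kappa$ into the output. With $\hbar=1$,

$$H=\tfrac{i}{2}\Omega(t)(\sigma^\dagger-\sigma)+\Delta a^\dagger a+ig\left[(\sigma-\mu(t))a^\dagger-(\sigma^\dagger-\mu(t))a\right].\tag{1}$$

The real function $\mu$ is a weak coherent drive of the cavity, entering from the side or through the back mirror. Both drives act during $[0,T]$, and the accumulated area $\theta(t)=\int_0^t\Omega\,ds$ ends at $\pi$. An undamped QD would have population and dipole

$$p(t)=\sin^2(\theta/2),\qquad m(t)=\tfrac12\sin\theta .$$

The figure of merit is $F=\max_f\langle 1_f|\rho_{\rm out}|1_f\rangle$, the fidelity of the entire output to a single photon in a wave packet $f$, before external loss. It counts vacuum, extra photons and mode mixing alike as errors. The small parameter is

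$$\varepsilon=\int_0^T\!\!\int_0^T|K(t-s)|\,dt\,ds\le\min(g^2T^2,\Gamma T),\tag{2}$$

where $K(t)=g^2e^{-\kappa|t|/2-i\Delta t}$ and $\Gamma=4g^2/\kappa$.

For every pulse shape and every $|\mu|\le1$, section S1 of the Supplementary Information shows that

$$1-F=\int_0^T\!\!\int_0^T[m(t)-\mu(t)]\,K(t-s)\,[m(s)-\mu(s)]\,dt\,ds+O(\varepsilon^2).\tag{3}$$

For $\mu=0$ and a square pulse, this gives $\Gamma T/8$ in the broadband limit and $(gT)^2/\pi^2$ for pulses much faster than the cavity. Only the mean dipole appears, so the leading re-excitation error is entirely a coherent field. Since $K$ has a strictly positive spectrum, the integral vanishes if and only if $\mu=m$. With that choice,

$$1-F\le\tfrac{11}{12}\varepsilon^2+O(\varepsilon^3),\qquad g^{(2)}\le3\varepsilon^2+O(\varepsilon^3).\tag{4}$$

Here $g^{(2)}=\langle N(N-1)\rangle/\langle N\rangle^2$ refers to the photon number $N$ per trigger. The remainders are uniform in pulse shape, $\kappa$ and $\Delta$.

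The mechanism is visible in the basis that follows the pulse,

$$|+\rangle=\cos\tfrac\theta2|g\rangle+\sin\tfrac\theta2|e\rangle,\qquad|-\rangle=\sin\tfrac\theta2|g\rangle-\cos\tfrac\theta2|e\rangle .$$

The QD starts in $|+\rangle$, and the cavity couples to

$$S=\sigma-m=p\,|-\rangle\langle+|\;-\;(1-p)\,|+\rangle\langle-|\;-\;2m\,|-\rangle\langle-| .\tag{5}$$

A first emission necessarily leaves the QD in $|-\rangle$, which the rest of the pulse rotates into the ground state. Any error requires a second interaction with the field during the pulse.

This structure also yields a bound with no remainder term. For $\mu=m$ and all $g$, $\kappa$, $\Delta$ and pulse lengths (section S2),

$$1-F\le12g^4\left[\int dt\,\sqrt{1-p(t)}\int^{t}p(s)\,ds\right]^2.\tag{6}$$

For a square pulse this becomes

$$1-F\le\frac{12(\pi-8/3)^2}{\pi^4}(gT)^4<0.028\,(gT)^4.\tag{7}$$

A second pulse shaper can be avoided. The dipole is proportional to the pump exactly when $\dot\theta=\sin\theta/\tau$, that is, for the classical pulse<sup>17</sup> $\Omega=\tau^{-1}\,\mathrm{sech}(t/\tau)$. The required cavity drive is then $g\mu=(g\tau/2)\Omega$, a fixed fraction of the pump with a fixed phase. Equation (6) gives

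$$1-F\le\frac{3\pi^4}{16}(g\tau)^4 .\tag{8}$$

For any other shape, including a Gaussian, leakage proportional to the pump leaves part of the first-order term in equation (3).

In the broadband limit the best possible performance can be determined. Let the emitter start in $|g\rangle$ and decay at rate $\Gamma$ into one channel. Allow any complex Rabi frequency with $|\Omega(t)|\le\Omega_0$, any time-dependent detuning and any coherent displacement of the output, all of arbitrary finite duration. Then, as $\Gamma/\Omega_0\to0$ (section S3),

$$\inf(1-F)=\big[c_*+o(1)\big]\Big(\frac{\Gamma}{\Omega_0}\Big)^2,\qquad c_*=\frac{21\pi^2}{128}-\frac43\approx0.286 .\tag{9}$$

A compensated square pulse with a small correction to its area attains this value. Without displacement, the infimum is at least a positive constant times $\Gamma/\Omega_0$. Thus no chirped, composite or two-colour pulse can reproduce the gain by itself.

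**Table 1: Infidelity $1-F$.** Entries marked ≤ hold for all parameters. The others are leading terms.

| Regime and pulse | Uncompensated | Compensated |
|---|---|---|
| Broadband, square | $\Gamma T/8$ | $0.029(\Gamma T)^2$, optimal at fixed $\Omega_0$ |
| Cavity, short square | $(gT)^2/\pi^2$ | $\le0.028(gT)^4$ |
| Cavity, short sech | $(\pi g\tau/2)^2$ | $\le18.3(g\tau)^4$ |

The improvement carries over to two-photon interference. Let $V$ be the contrast between orthogonal and parallel polarizations, as in ref. 2, but with coincidences integrated over all delays and no multi-photon correction<sup>18</sup>. Then (Methods)

$$\frac{g^{(2)}}{1+g^{(2)}}\le1-V\le(1+2\langle N\rangle)\,g^{(2)}.\tag{10}$$

Compensation therefore reduces the raw visibility deficit from first to second order in $\varepsilon$.

As an illustration, take the micropillar parameters of ref. 2 and a square pulse of 10 ps. The uncompensated leading error is $5.1\times10^{-3}$, while equation (7) guarantees $1-F<1.1\times10^{-4}$. Within model (1), and with lossless detection, this certifies a coincidence visibility above 99.95% without post-selection.

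The multi-photon suppression survives small imperfections. Add decay into other modes at rate $\gamma'$, Markovian pure dephasing with time $T_2^*$, an error $h(t)$ in the QD Hamiltonian during the pulse, and a mismatch $|\mu-m|\le\eta$. Put $d=\gamma'T+2T/T_2^*+(\int_0^T\|h\|dt)^2+\eta^2$. For $\varepsilon,d\le1$ there is a universal constant $C$ such that (section S4)

$$\langle N(N-1)\rangle\le C\,\varepsilon(\varepsilon+d).\tag{11}$$

Only disturbances accumulated during the pulse enter this bound.

The scheme removes the leading error caused by excitation. Collection loss and dephasing during the subsequent decay remain, so the figures above are not a prediction of a device's total performance. Non-Markovian phonon effects<sup>19</sup> lie outside the model and may limit the cancellation in real QDs. Optimality is proved only for the broadband class defined above, which excludes filters, feedback and non-classical auxiliary light. A direct test would use sech pulses, adjust the amplitude and phase of the light entering the cavity, and record the minimum of $g^{(2)}$ against pulse length.

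**Methods Summary**

The joint state of QD, cavity and output is treated without adiabatic elimination or photon-number truncation. Equations (3), (4) and (11) follow from a convergent Dyson series. Equation (6) follows by comparison with an evolution that emits exactly one photon. Equation (9) combines photon-counting theory, a parity argument that forces the choice of displacement, and the finite speed of the Bloch vector.

## Methods

**Moving frame**

The cavity and output form a linear system, initially in vacuum, whose own evolution conserves their total photon number $N$. In its interaction picture, $B(t)=g\,a(t)$ obeys $[B(t),B^\dagger(s)]=K(t-s)$. The vectors $|\pm\rangle$ solve the Schrödinger equation for the pump alone. In that basis,

$$\dot\Psi=G(t)\Psi,\qquad G=SB^\dagger-S^\dagger B,\qquad\Psi(0)=|+,\mathrm{vac}\rangle .\tag{12}$$

For $\mu\ne m$, replace $S$ by $S+m-\mu$.

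Define $Q=N+|+\rangle\langle+|$. After the pulse $|+\rangle=|e\rangle$, so $Q$ is conserved and equals the number of photons eventually emitted. The QD and cavity end in their ground states, which leaves the output pure. Hence $F$ is the probability that $Q=1$ at the end of the pulse.

Equation (5) gives $S|+\rangle=p|-\rangle$ and

$$w:=\|S|-\rangle\|^2=(1-p)^2+4m^2=(1-p)(1+3p)\le\tfrac43 .\tag{13}$$

**Two-photon interference**

Let $n=\langle N\rangle$ and $G_2=\langle N(N-1)\rangle$, and let $G_1$ be the first-order coherence operator, which is positive with trace $n$. Interfere two independent copies on a balanced beamsplitter and average over their relative phase. The mean product of the output counts is $(n^2+G_2)/2$ for orthogonal polarizations and $(n^2+G_2-\mathrm{tr}\,G_1^2)/2$ for parallel ones. Thus

$$V=\frac{\mathrm{tr}\,G_1^2}{n^2+G_2},$$

which is unchanged by uniform loss. We have $F^2\le\mathrm{tr}\,G_1^2\le n^2$. Also $F\ge n-G_2$, because $N\le N(N-1)$ for $N\ge2$. These inequalities give equation (10).

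For lossless click detectors, the component $|1_f,1_f\rangle$ has weight $F^2$. The coincidence probability is therefore at most $1-F^2$ for parallel polarizations and at least $F^2/2$ for orthogonal ones. Their contrast is at least $1-2(1-F^2)/F^2$.

**Micropillar parameters**

A quality factor of 13,000 at 1.357 eV gives $\kappa=0.159\ \mathrm{ps}^{-1}$. Identifying $4g^2/\kappa$ with the resonant decay rate $(65\ \mathrm{ps})^{-1}$ of ref. 2 gives $g^2=6.1\times10^{-4}\ \mathrm{ps}^{-2}$. With $\Delta=\mu=0$, $k=\kappa/2$ and $\Omega=\pi/T$, the integral in equation (3) equals

$$\frac{g^2}{4}\left[\frac{kT}{k^2+\Omega^2}+\frac{2\Omega^2(1+e^{-kT})}{(k^2+\Omega^2)^2}\right].$$

At $T=10$ ps this is $5.1\times10^{-3}$.

## Supplementary Information

### S1 Photon statistics under compensated excitation

Write the Dyson series of equation (12) as $\Psi(T)=\sum_n\Psi_n$. It is controlled by the usual pairing estimate for Gaussian reservoirs (compare ref. 20).

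The Frobenius norm of equation (5) gives $\|S\|^2\le1+2p(1-p)\le3/2$. By Wick's theorem, $\|\Psi_n\|^2$ is an integral over two time-ordered simplices of a sum over $(2n-1)!!$ pairings. Each pairing fixes which vertices create and which annihilate. Its contribution is at most $(3/2)^n$ times a product of $n$ factors $|K|$.

The sum of these products is symmetric in all $2n$ times. Each simplex can therefore be replaced by a cube divided by $n!$, giving

$$\|\Psi_n\|^2\le\frac{(2n-1)!!}{(n!)^2}\Big(\frac{3\varepsilon}{2}\Big)^n\le\frac{(3\varepsilon)^n}{n!}.\tag{S1}$$

For general $|\mu|\le1$ the same holds with 8 in place of 3. Since $Q\le n+1$ on $\Psi_n$, the estimate also controls all moments of $Q$. Even and odd orders have different photon parity and do not interfere.

The zeroth-order term has $Q=1$. The first-order term is

$$\Psi_1=\int_0^T\!ds\,B^\dagger(s)\big[\,p(s)|-\rangle+(m(s)-\mu(s))|+\rangle\big]|\mathrm{vac}\rangle .$$

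Its first part has $Q=1$ and its second has $Q=2$. The squared norm of the second part is the integral in equation (3), and (S1) bounds the remainder. This proves equation (3).

Now let $\mu=m$. The part of $\Psi_2$ with $Q\ne1$ is

$$v\,|-,\mathrm{vac}\rangle-\iint_{s<t}A(t,s)\,B^\dagger(t)B^\dagger(s)|\mathrm{vac}\rangle\,ds\,dt,\tag{S2}$$

where

$$v=2\iint_{s<t}m(t)K(t-s)p(s)\,ds\,dt,\qquad A(t,s)=p(s)\big[(1-p(t))|+\rangle+2m(t)|-\rangle\big].$$

Since $|m|\le1/2$, we have $|v|\le\varepsilon/2$. Extend $A$ symmetrically to $s>t$. The two-photon term then has squared norm

$$\tfrac12\int K(t-t')K(s-s')\,\langle A(t,s),A(t',s')\rangle\,dt\,ds\,dt'ds'\le\tfrac12\varepsilon^2\sup\|A\|^2\le\tfrac23\varepsilon^2 .$$

Adding $|v|^2$ gives the first bound in equation (4).

The $|+\rangle$ and $|-\rangle$ parts of the two-photon term have $Q=3$ and $Q=2$. Weighting by $Q(Q-1)$ replaces $\|A\|^2$ by at most $6(1-p)^2+8m^2\le6$. Together with $\langle Q\rangle=1+O(\varepsilon^2)$, this gives the second bound.

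### S2 Fidelity at finite pulse length

Split $S=p|-\rangle\langle+|+R$, and correspondingly $G=G_0+G_R$. The generator $G_0$ conserves $Q$. Its solution with the same initial state is

$$\Psi_{\rm id}(t)=c(t)|+,\mathrm{vac}\rangle+|-,f_t\rangle,\qquad|f_t\rangle=\int^t p(s)c(s)B^\dagger(s)|\mathrm{vac}\rangle\,ds .$$

Unitarity gives $|c|\le1$, so $\|f_t\|\le g\int^tp\,ds$.

Since $R|+\rangle=0$ and $B|\mathrm{vac}\rangle=0$,

$$G_R\Psi_{\rm id}=R|-\rangle\otimes B^\dagger|f_t\rangle+2m\,|-\rangle\otimes B|f_t\rangle .$$

The two terms contain two photons and none, and are orthogonal. We have $\|Bf_t\|^2\le g^2\|f_t\|^2$ and $\|B^\dagger f_t\|^2\le2g^2\|f_t\|^2$. Therefore

$$\|G_R\Psi_{\rm id}\|^2\le(2w+4m^2)\,g^2\|f_t\|^2=(1-p)(2+10p)\,g^2\|f_t\|^2\le12(1-p)\,g^2\|f_t\|^2 .$$

The full evolution is unitary, so Duhamel's formula gives $\|\Psi-\Psi_{\rm id}\|\le\int\|G_R\Psi_{\rm id}\|\,dt$. Because $\Psi_{\rm id}$ has $Q=1$, we have $1-F\le\|\Psi-\Psi_{\rm id}\|^2$. This proves equation (6).

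For a square pulse, the bracket in equation (6) is

$$\frac1{2\Omega^2}\int_0^\pi(\theta-\sin\theta)\cos\tfrac\theta2\,d\theta=\frac{\pi-8/3}{\Omega^2}.$$

For the sech pulse the same argument runs over the whole time axis. Here $\dot p=2p(1-p)/\tau$, so $\int_{-\infty}^tp\,ds=-\tfrac\tau2\ln(1-p)$. With $u=1-p$, the bracket is

$$\frac{\tau^2}{4}\int_0^1\frac{-\ln u}{\sqrt u\,(1-u)}\,du=\frac{\tau^2}{4}\sum_{j\ge0}\frac1{(j+\frac12)^2}=\frac{\pi^2\tau^2}{8}.$$

Equations (7) and (8) follow.

### S3 Optimal excitation of a broadband emitter

Use units with $\Omega_0=1$, and write $x=\Gamma$ and $\delta=1-F$. A time-dependent detuning can be absorbed into the phases of the fields without changing photon numbers. Let $H$ now denote the resulting pump Hamiltonian.

Displace the output by $-\sqrt x\,\alpha(t)$, with $\alpha$ square-integrable. Photon counting is then described<sup>21</sup> by the jump operator $\sqrt x(\sigma-\alpha)$ and the no-click generator

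$$-iH-x\left(\tfrac12\sigma^\dagger\sigma-\alpha^*\sigma+\tfrac12|\alpha|^2\right).\tag{S3}$$

The amplitude for a sequence of clicks is the time-ordered product of jumps and no-click propagators. The unconditional state $\rho$ does not depend on $\alpha$, and its population obeys $|\dot\rho_{ee}|\le\tfrac12+x$. The output is pure, so $\delta$ is the probability that the total number of clicks differs from one.

**The constant.** Define

$$\Phi(\theta)=\int_0^\theta\sin^4\tfrac y2\,dy=\tfrac38\theta-\tfrac12\sin\theta+\tfrac1{16}\sin2\theta .$$

Equation (13) reads $w(\theta)=\tfrac78+\tfrac12\cos\theta-\tfrac38\cos2\theta$. Integrating term by term,

$$\int_0^\pi\Phi w\,d\theta=\tfrac38\Big(\tfrac{7\pi^2}{16}-1\Big)-1+\tfrac1{24}=c_* .\tag{S4}$$

**Attainment.** Let $\theta$ rise from 0 to $\pi$ at the constant rate $1-x/2$. Choose $\alpha=m$ and the Rabi frequency $\dot\theta+xm\le1$. In the moving basis, the jump operator is $\sqrt xS$ and (S3) becomes $-xS^\dagger S/2$.

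Precede this pulse by a rotation through the angle $x$, with $\alpha=0$. A click during that rotation has probability $O(x^4)$. Otherwise the rotation prepares $|+\rangle-\tfrac x2|-\rangle+O(x^2)$. Errors can now be sorted by the number of clicks in the main pulse.

- *No click.* An error requires the final state $|-\rangle$. Since $\langle-|S^\dagger S|+\rangle=-2mp$, its amplitude is $-x/2+x\int_0^\pi mp\,d\theta+O(x^2)=O(x^2)$.
- *One click.* An error requires the final state $|+\rangle$. Since $\langle+|S|+\rangle=0$, its probability is $O(x^3)$.
- *Two clicks.* The probability is $x^2\iint_{s<t}p(s)^2w(t)\,ds\,dt+O(x^3)=c_*x^2+O(x^3)$.
- *More clicks.* The probability is $O(x^3)$.

Thus $\delta=c_*x^2+O(x^3)$.

**Lower bounds.** Take any sequence of protocols with $x\to0$ and $\delta=o(x)$. It suffices to show that $\alpha$ cannot vanish identically along the sequence, and that $\liminf\delta/x^2\ge c_*$. Pass to a subsequence realizing this lower limit, and extend all controls by zero outside their duration.

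*Step 1: a bound on survival.* Start from any pure state. Let $Z(t)$ be the probability of no click up to $t$, and let $r$ be the excited population of the normalized no-click state $\varphi$. For every $\alpha$,

$$\|(\sigma-\alpha)\varphi\|^2\ge r-|\langle\sigma\rangle_\varphi|^2=r^2 .$$

Also $|r-\rho_{ee}|\le1-Z$. Integrating the click rate gives

$$-\ln Z(t)\ge x\int^t\big[\rho_{ee}(s)-(1-Z(t))\big]_+^2\,ds,\tag{S5}$$

where $[\,\cdot\,]_+$ is the positive part.

*Step 2: the emitter must become inverted.* Put $q=\sqrt{\delta/x}+x$, so that $q\to0$ and $\delta/q=o(x)$. The function $Z$ falls continuously from 1 to at most $\delta$. Choose $t_1$ with $Z(t_1)=1-q$.

Let $E$, with $0\le E\le1$, be the emitter operator at $t_1$ whose expectation is the probability of no later click. Clicks both before and after $t_1$ have probability at most $\delta$. The state conditioned on an earlier click therefore has $\langle E\rangle\ge1-\delta/q$. Hence $E$ has an eigenvector $\chi$ with eigenvalue $1-o(x)$.

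Apply (S5) to an emitter started in $\chi$ at $t_1$, over one unit of time. The integral tends to zero. Because the population has bounded derivative, it follows that $\langle e|\chi\rangle\to0$.

The actual no-click state at $t_1$ satisfies $(1-q)\langle\varphi|E|\varphi\rangle\le\delta$, so $\langle\chi|\varphi\rangle\to0$. Consequently $\rho_{ee}(t_1)\to1$.

*Step 3: the passage is coherent.* Let $t_0$ be the last time before $t_1$ at which $\rho_{ee}=1/2$. Equation (S5) gives

$$x(t_1-t_0)(\tfrac12-q)^2\le-\ln(1-q)\to0 .$$

Shift time so that $t_0=0$. Let $\psi(t)$ solve the undamped Schrödinger equation with $\psi(t_1)=|e\rangle$. Damping changes the state by at most $2x$ per unit time in trace norm. Therefore $\rho-|\psi\rangle\langle\psi|\to0$ uniformly on every fixed window $I=[-\ell,\ell]$.

The polar angle of $\psi$ changes at speed at most 1. By the Arzelà–Ascoli theorem, along a further subsequence it converges locally uniformly to a function $\theta:\mathbb R\to[0,\pi]$ with $|\dot\theta|\le1$ and $\theta(0)=\pi/2$. Write $m=\langle\psi|\sigma|\psi\rangle$, which may now be complex.

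*Step 4: the displacement must follow the dipole.* Before displacement, the reduced state of the light emitted during $I$ is

$$|\mathrm{vac}\rangle\langle\mathrm{vac}|+\sqrt x\,\big(|\bar m\rangle\langle\mathrm{vac}|+\mathrm{h.c.}\big)+O(x)$$

in trace norm. Here $|\bar m\rangle$ is the one-photon vector whose wave function is the undamped mean dipole evolved from $\rho(-\ell)$. By Step 3, $\bar m=m+o(1)$ uniformly on $I$.

After displacement, this state is within $O(x)$ of a coherent state of amplitude $\beta=\sqrt x\,\|\bar m-\alpha\|_{L^2(I)}$ in some normalized mode $b$. Set $X=(b+b^\dagger)/(1+2\beta)$. In that coherent state,

$$\langle\sin X\rangle\ge e^{-1/2}\sin\frac{2\beta}{1+2\beta}.$$

However, $\sin X$ has norm one and reverses the parity of the total photon number. Even photon numbers have probability at most $\delta$, so the true output obeys $|\langle\sin X\rangle|\le2\sqrt\delta$. Hence $\beta=O(\sqrt\delta+x)=o(\sqrt x)$, and

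$$\|\alpha-m\|_{L^2(I)}\to0 .\tag{S6}$$

Since $|m|\to\tfrac12\sin\theta$, which is nonzero near $t=0$, equation (S6) excludes $\alpha\equiv0$. This proves the first-order lower bound without displacement.

*Step 5: two clicks remain.* By (S6), $\alpha$ is bounded in $L^2(I)$. The no-click propagators in $I$ thus differ from the undamped ones by $O(x)$. The probability of exactly two clicks in $I$ is

$$x^2\iint_{s<t;\ s,t\in I}\big\|(\sigma(t)-\alpha(t))(\sigma(s)-\alpha(s))\psi\big\|^2ds\,dt+o(x^2),$$

written in the undamped Heisenberg picture. By (S6), $\alpha$ may be replaced by $m$. Equation (5) holds up to phases for any pure trajectory, so the integrand becomes $p(s)^2w(t)$.

Two clicks always constitute an error. Taking $x\to0$ and then $\ell\to\infty$ gives

$$\liminf\frac\delta{x^2}\ge J:=\iint_{s<t}\sin^4\tfrac{\theta(s)}2\;w(\theta(t))\,ds\,dt .$$

*Step 6: constant speed is best.* Suppose $J$ is finite, since otherwise there is nothing to prove. Both factors in its integrand are positive near time zero. Hence $\int_{-\infty}^0\sin^4(\theta/2)\,dt$ and $\int_0^\infty w\,dt$ are finite. So $\theta$ approaches 0 along a sequence of times tending to $-\infty$, and $\pi$ along a sequence tending to $+\infty$.

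From $|\dot\theta|\le1$ we get $\int_{-\infty}^t\sin^4(\theta/2)\,ds\ge\Phi(\theta(t))$. Therefore

$$J\ge\int\Phi(\theta)\,w(\theta)\,|\dot\theta|\,dt\ge\int_0^\pi\Phi w\,d\theta=c_* .$$

This completes the proof of equation (9).

### S4 Tolerance to dephasing and control errors

Represent the extra decay and the dephasing by independent vacuum reservoirs, coupled through $\sqrt{\gamma'}\sigma$ and $\sqrt{2/T_2^*}\,|e\rangle\langle e|$. Their white-noise kernels are limits of positive kernels of unit area, for which the estimate of S1 is uniform.

Consider the Dyson term with $n$ cavity vertices, $j$ vertices from these reservoirs and $l$ insertions of $h$. Summing over interleavings gives an integral over a product of three simplices, and contractions occur only within one reservoir. The argument leading to (S1) therefore yields

$$\|\Psi_{njl}\|\le\frac{(C_1\varepsilon)^{n/2}(C_1d)^{(j+l)/2}}{\sqrt{n!\,j!\,l!}}$$

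with a universal constant $C_1$.

Let $Q$ still count only $|+\rangle\langle+|$ and the photons in the cavity and its output. The operator $\sqrt{Q(Q-1)}$ annihilates every term with $n=0$ and is at most $n+1$ on the others. On $\Psi_{100}$ it retains only the mismatch term, whose norm is at most $\eta\sqrt\varepsilon$. Every remaining term has either $n\ge2$, or $n=1$ and $j+l\ge1$. Summing gives

$$\big\|\sqrt{Q(Q-1)}\,\Psi(T)\big\|=O\big(\varepsilon+\sqrt{\varepsilon d}\big).$$

After the pulse, dephasing conserves $Q$ and decay into other modes can only lower it. Squaring proves equation (11).
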